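\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Bun}{\mathsf{Bun}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\lo}{low}
\DeclareMathOperator{\hi}{high}
\newcommand{\St}{\mathsf{St}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\E}{\boldsymbol{E}}
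\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tW}{\widetilde{W}}

\begin{document}
\title[Semi-stable principal bundles on nodal cubics]
{Semi-stable principal bundles on nodal Weierstra{\ss} cubics and cycles of
projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected reductive group we classify the semi-stable principal
bundles on a nodal cubic and on any twisted cycle of projective lines, in all
degrees and all characteristics. They are described by fixed points of
elements of the affine Weyl group, and by zips for finite dimensional
reductive groups. For $\GL_r$ and degree zero we recover the classification of
semi-stable torsion free sheaves and of their Fourier-Mukai images, due to
Burban and Kreu{\ss}ler. For a simply connected simple complex group we show
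that a bundle on the nodal cubic is semi-stable exactly when some theta
function does not vanish on it. This answers a question of Friedman and
Morgan for this curve.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth elliptic curve, all indecomposable vector bundles are semi-stable.
On a nodal Weierstra{\ss} cubic $\E$ this fails, and the semi-stable ones have
to be singled out. Burban and Kreu{\ss}ler \cite{BK}, Thm.~5.1, did this for
torsion free sheaves of degree zero in characteristic zero. Such a sheaf is
given by a sequence of integers, and semi-stability forces the non-zero terms
to alternate between $1$ and $-1$. They also identified the Fourier-Mukai
images with explicit band and string modules. Other degrees were treated in
\cite{Moz} and \cite{BK2}, and other characteristics in \cite{BBDG}. For
sheaves on the cycle $\E_n$ of $n$ projective lines, see \cite{HLST} and
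\cite{Opper}.

These results concern the structure group $\GL_r$. Principal bundles on cycles
for other reductive groups $G$ were studied by Teodorescu \cite{Teo}. Their
semi-stability is a delicate matter, because tensor products of semi-stable
bundles on $\E$ can be unstable. One may require the pull-back to the
normalisation to be semi-stable, as in \cite{FGL}. For $\GL_r$ this excludes
every bundle whose Fourier-Mukai image is a band module. One may also fix a
representation of $G$, as in \cite{Schmitt}. Friedman and Morgan \cite{FM}
built a natural compact family of $G$-bundles on $\E$, the \emph{parabolic
construction}. They found that for $G$ of type $F_4$, $E_6$, $E_7$ or $E_8$
some of its members are unstable in every non-trivial irreducible
representation. In the introduction of \cite{FM} they ask for intrinsic
notions of semi-stability and S-equivalence which include these bundles.

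In this paper we extend both halves of the theorem of Burban and Kreu{\ss}ler
to all connected reductive groups, all degrees and all cycles. We also allow
twisted nodes. For $\GL_r$ these produce the sheaves which are not locally
free; compare \cite{Kausz} and \cite{Solis}. Semi-stability is defined by
Ramanathan's inequality with a correction term at the nodes. The correction
depends on a convex polyhedron $\Pi$, for which there is a canonical choice.

The paper is organised as follows. In section \ref{sec:loop} we describe
bundles by elements of a loop group. In section \ref{sec:normal} we bring
these elements into a normal form, whose discrete part is an element $x$ of
the extended affine Weyl group. These two sections are preparatory. The method
is the induction of B\'edard and Lusztig \cite{Lusztig}, in the form used by
Pink, Wedhorn and Ziegler \cite{PWZ}.

In section \ref{sec:zips} we introduce the objects which replace torsion
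sheaves. They are nilpotent zips for finite dimensional reductive subgroups of
the loop group. The functor
$$\{\text{nilpotent zips}\}\longrightarrow\{\text{principal bundles}\}$$
is \'etale, and it is fully faithful if the nodes are untwisted or the derived
group of $G$ is simply connected (theorem \ref{zips}).

Our main result (theorem \ref{main}) is in section \ref{sec:ss}. For a bundle
$\cP$ with discrete part $x$ it says:
$$\cP\text{ is semi-stable of slope }\nu\iff
  x(p)=p+\nu\ \text{ for some }p\in\Pi,$$
and these are exactly the bundles which come from nilpotent zips attached to
points of $\Pi$. Suppose $G$ is simple and simply connected, the curve is $\E$
and $\Pi$ is canonical. Then the condition says that \emph{a reduced word for
$x$ omits at least one affine simple reflection}. For example, there are $17$
such $x$ in type $E_8$.

In section \ref{sec:fm} we take $G=\GL_r$. We show that our notion of
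semi-stability is the usual one and that the passage to zips is the
Fourier-Mukai transform. This gives back \cite{BK}, Thm.~5.1, including its
signs.

Finally, in section \ref{sec:theta} we let $G$ be a simply connected simple
complex group. We prove that a bundle on $\E$ is semi-stable if and only if
some theta function does not vanish on it (theorem \ref{theta}). The bundles
of the parabolic construction turn out to be semi-stable, and they represent
each S-equivalence class exactly once (theorem \ref{FMproblem}). This answers
the question of Friedman and Morgan for the nodal cubic. We do not treat
cuspidal curves.

We work over an algebraically closed field $\kk$. Its characteristic is
arbitrary unless we say otherwise.

\section{Principal bundles on cycles of projective lines}\label{sec:loop}

Let $G$ be a connected reductive group and let $n,N\ge1$. The curve $\E_n$ is
obtained from projective lines $D_i$, $i\in\mathbb{Z}/n$, with coordinate $z$,
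by gluing $\infty\in D_i$ and $0\in D_{i+1}$ to a node $s_i$. The group scheme
$\mu_N$ acts by scaling $z$, and we put $t=z^N$.

Let $H=G^n$, with the automorphism $\sigma(h)_i=h_{i-1}$. Choose a
$\sigma$-stable maximal torus $T\subset H$ and put
$V=X_*(T)\otimes\mathbb{Q}$. A vector in $V$ is \emph{central} if all roots of
$H$ vanish on it. We fix $\xi\in V$ with $N\xi\in X_*(T)$.

\begin{definition}
A \emph{bundle} is a $\mu_N$-equivariant principal $G$-bundle on $\E_n$ such
that, for each $i$, the group $\mu_N$ acts on the fibre at $s_i$ through the
$i$-th component of $N\xi$ in a suitable trivialisation. The stack of bundles
is denoted by $\Bun$.
\end{definition}

In the \emph{untwisted case} $N=1$, $\xi=0$, these are the ordinary
$G$-bundles on $\E_n$.

\subsection{The loop group}
Put $\cG=H(\kk[t^{\pm1}])$ and $\tW=N_H(T)(\kk[t^{\pm1}])/T(\kk)$. We use the
cosets $\Gamma=\cG\sigma$ and $\tW\sigma$ in the semi-direct products with
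$\langle\sigma\rangle$. A representative of $x$ is written $\dot x$. The
elements of $\tW$ and $\tW\sigma$ act on $V$ by affine maps, where $t^\lambda$
is the translation by $-\lambda$.

If $M$ is a representation of $H$ and $v\in M$ has $T$-weight $\psi$, we say
that $t^mv$ has \emph{weight} $\psi+m$. This is an affine function on $V$. The
element $\dot x$ takes vectors of weight $f$ to vectors of weight
$xf=f\circ x^{-1}$. The non-constant weights of the adjoint representation are
the \emph{affine roots}.

For $p\in V$ let $P_p^+$ and $P_p^-$ consist of those $g\in\cG$ for which
$s^pg(st)s^{-p}$ has a limit as $s\to0$ and $s\to\infty$, respectively.
Denominators are cleared by replacing $s$ with a power. The limit defines
homomorphisms
$$\pi_p:P_p^\pm\longrightarrow\cG_p:=P_p^+\cap P_p^-$$
with kernels $U_p^\pm$. For $Y\subset V$ put $\cG_Y=\bigcap_{p\in Y}\cG_p$,
with $\cG_\emptyset=\cG$, and let $\tW_Y$ be the pointwise stabiliser of $Y$.
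Both groups depend only on the affine span of $Y$. The \emph{star} of $\xi$ is
$$\St=\{p\in V\mid\alpha(p)\ge0\text{ for all affine roots }\alpha
  \text{ with }\alpha(\xi)>0\}.$$
It is the union of the closed alcoves which contain $\xi$. We shall use the
following standard facts.
\begin{itemize}
\item[(L1)] The map $\pi_p$ preserves membership in $P_q^+$ and in $P_q^-$,
and it commutes with $\pi_q$ wherever both are defined. Conjugation by
$\dot x$ takes the data attached to $p$ to those attached to $xp$. Adding a
central vector to $p$ does not change these data.
\item[(L2)] If $Y\ne\emptyset$, evaluation at $t=1$ identifies $\cG_Y$ with
the centraliser in $H$ of a subgroup scheme of $T$. This is a possibly
disconnected reductive group with Weyl group $\tW_Y$. Its roots are the affine
roots which vanish on $Y$.
\item[(L3)] For any $Y$, $p$ and $q$ one has
$$\cG_Y=\bigsqcup_{w\in\tW_{Y\cup\{p\}}\backslash\tW_Y/\tW_{Y\cup\{q\}}}
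  (\cG_Y\cap P_p^-)\,\dot w\,(\cG_Y\cap P_q^+).$$
\item[(L4)] If $p\in\St$, then $U_\xi^\pm\subset P_p^\pm$.
\end{itemize}
For (L1), embed $H$ in a special linear group so that $T$ is diagonal. Then
$P_p^\pm$ consists of the matrices all of whose terms have weights $f$ with
$\pm f(p)\ge0$, and $\pi_p$ deletes the terms with $f(p)\ne0$. Statement (L3)
is the Bruhat decomposition if $Y\ne\emptyset$ and the Birkhoff decomposition
if $Y=\emptyset$; see \cite{AB} and \cite{MT}. For (L4), factor an element of
$U_\xi^\pm$ in the big cell over $\kk((t^{\pm1}))$.

We write $L=\cG_\xi$ and $W=\tW_\xi$, and we let $\Phi$ be the set of roots of
$L$. In the untwisted case $L=H$. The group $L$ is also connected whenever the
derived group of $G$ is simply connected, see the appendix of \cite{MT}.

\subsection{Transition functions}
The group
$$Z=\{(a,b)\in P_\xi^-\times P_\xi^+\mid\pi_\xi(a)=\pi_\xi(b)\}$$
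acts on $\Gamma$ by $g\mapsto agb^{-1}$. We call two elements of one orbit
\emph{equivalent}.

\begin{proposition}
There is an equivalence $g\mapsto\cP(g)$ from the groupoid of this action to
the groupoid of bundles.
\end{proposition}

\begin{proof}
A $\mu_N$-equivariant $G$-bundle on $\mathbb{P}^1$ gives a torsor over
$\kk(t)$, which is trivial by the theorem of Steinberg and Borel--Springer.
Martens and Thaddeus \cite{MT} showed that such a generically trivial
equivariant bundle reduces to a maximal torus. It is therefore trivial, with
constant action of $\mu_N$, on each of the two standard affine charts.

Choose the trivialisations on the two charts through $s_i$ so that they agree
at $s_i$ and $\mu_N$ acts through $N\xi$. Let $\hat g_i(z)$ be the transition
function on $D_i$ from the chart at $0$ to the chart at $\infty$. Equivariance
means that
\begin{equation}\label{transition}
(\hat g_i(z))_i\,\sigma=z^{N\xi}\,g(z^N)\,z^{-N\xi}
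\end{equation}
for some $g\in\Gamma$. In the same way, the equivariant changes of
trivialisation on the charts at $\infty$ and at $0$ form the groups $P_\xi^-$
and $P_\xi^+$. The map $\pi_\xi$ is evaluation at the nodes, so $Z$ consists
of the changes which respect the gluing.
\end{proof}

\section{Normal forms}\label{sec:normal}

For $x\in\tW\sigma$ put $\xi_j=x^{-j}\xi$ and $\pi_j=\pi_{\xi_j}$. Let $L(x)$
and $W(x)$ be the groups $\cG_Y$ and $\tW_Y$ for
$Y=\{\xi_j\mid j\in\mathbb{Z}\}$, and let $\Phi(x)\subset\Phi$ be the set of
roots of $L(x)$. All three are stable under $x$ and depend only on the coset
$W(x)x$. We call the elements of the cosets $L(x)\dot x$ \emph{normal}.

For $j\ge0$ let $L_j$ and $W_j$ be the groups $\cG_Y$ and $\tW_Y$ for
$Y=\{\xi_0,\dots,\xi_{j-1}\}$. The group
$$Z_j=\{(a,b)\mid a\in L_j\cap P^-_{\xi_j},\
  b\in\dot x^{-1}L_j\dot x\cap P^+_{\xi_0},\ \pi_j(a)=\pi_0(b)\}$$
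acts on $L_j\dot x$, and $Z_0=Z$. Replacing $x$ by an element of $W_jx$ does
not change $\xi_0,\dots,\xi_j$. So it changes neither $Z_j$ nor $L_{j+1}$. If
$j>\dim V$, the affine span of $\xi_0,\dots,\xi_{j-1}$ is stable under $x$. In
that case $L_j=L(x)$, and $Z_j$ is the diagonal copy of $L(x)$.

\begin{lemma}\label{step}
Let $g,g'\in L_{j+1}\dot x$. The map $(a,b)\mapsto(\pi_0(b),\pi_{j+1}(b))$
sends the set of elements of $Z_j$ which take $g$ to $g'$ onto the set of
elements of $Z_{j+1}$ which do so. For $g=g'$ it is a homomorphism, with
kernel isomorphic to
$\cG_{\{\xi_1,\dots,\xi_j\}}\cap U^+_{\xi_0}\cap U^-_{\xi_{j+1}}$.
\end{lemma}

\begin{proof}
Let $(a,b)\in Z_j$ with $b=g'^{-1}ag$. Then $b\in P^-_{\xi_{j+1}}$. The
elements $a'=\pi_0(b)=\pi_j(a)$ and $b'=\pi_{j+1}(b)$ satisfy
$b'=g'^{-1}a'g$, and $(a',b')\in Z_{j+1}$ by (L1).

Conversely, let $(a',b')\in Z_{j+1}$ take $g$ to $g'$, and put
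$m=\pi_{j+1}(a')=\pi_0(b')$. The element $b=a'm^{-1}b'$ lies in
$\cG_{\{\xi_1,\dots,\xi_j\}}\cap P^+_{\xi_0}\cap P^-_{\xi_{j+1}}$ and
satisfies $\pi_0(b)=a'$ and $\pi_{j+1}(b)=b'$. For any $b$ with these
properties, $a=g'bg^{-1}$ lies in $L_j\cap P^-_{\xi_j}$ and $\pi_j(a)=a'$.
Hence $(a,b)\in Z_j$. This gives both surjectivity and the kernel.
\end{proof}

\begin{proposition}\label{normal}
\begin{itemize}
\item[(i)] Every element of $\Gamma$ is equivalent to a normal one.
\item[(ii)] If $g\in L(x)\dot x$ and $g'\in L(y)\dot y$ are equivalent, then
$wyw^{-1}\in W(x)x$ for some $w\in W$.
\item[(iii)] Two elements of $L(x)\dot x$ are equivalent if and only if they
are conjugate under $L(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
From (L3), with $p=\xi_j$ and $q=\xi_{-1}$, we obtain
\begin{equation}\label{cells}
L_j\dot x=\bigsqcup_{y\in W_{j+1}\backslash W_jx/W_{j+1}}
(L_j\cap P^-_{\xi_j})\;\dot y\;(\dot x^{-1}L_j\dot x\cap P^+_{\xi_0}).
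\end{equation}
Each piece is stable under $Z_j$.

(i) Suppose $g\in L_j\dot x$, which is automatic for $j=0$. Write
$g=a\dot yb$ as in (\ref{cells}). The pair $(\pi_0(b)\pi_j(a)a^{-1},b)$ lies
in $Z_j$ and takes $g$ to $\pi_0(b)\pi_j(a)\dot y\in L_{j+1}\dot y$. By lemma
\ref{step}, two elements of $L_j\dot x$ lie in one $Z_j$-orbit exactly when
they are equivalent. We replace $x$ by $y$ and continue until $j>\dim V$.

(ii) Suppose $y\in W_jx$, which is automatic for $j=0$. Then $g$ and $g'$ lie
in one $Z_j$-orbit. Since $g\in L_{j+1}\dot x$ and $g'\in L_{j+1}\dot y$, the
decomposition (\ref{cells}) gives $y\in W_{j+1}xW_{j+1}$. After conjugating
$y$ and $g'$ by an element of $W_{j+1}\subset W$, we have $y\in W_{j+1}x$. We
continue until $j>\dim V$.

(iii) Apply lemma \ref{step} repeatedly.
\end{proof}

Let $\Phi^>(x)$ be the set of $\alpha\in\Phi$ for which the first non-zero
term of the sequence $\alpha(x\xi),\alpha(x^2\xi),\dots$ is positive. Its
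union with any positive system of $\Phi(x)$ is a positive system of $\Phi$.

\begin{lemma}\label{star}
Suppose $p\in\St$ and $xp-p$ is central.
\begin{itemize}
\item[(i)] One has $\alpha(p)\ge0$ for all $\alpha\in\Phi^>(x)$.
\item[(ii)] If $L(x)\subset\cG_p$ and $g,g'\in L(x)\dot x$, then every element
of $Z$ which takes $g$ to $g'$ lies in $\cG_p\times\cG_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\alpha(x^j\xi)>0$, the affine root $x^{-j}\alpha$ is positive at
$\xi$. Hence it is non-negative at $p$, and $\alpha(p)=\alpha(x^jp)\ge0$.

(ii) Let $(a_j,b_j)\in Z_j$ be the successive images of the given element
under the maps of lemma \ref{step}. For large $j$ both components lie in
$L(x)\subset\cG_p$. Suppose $a_{j+1}\in\cG_p$. By (L4) and (L1) we have
$$a_j\in U^-_{\xi_j}a_{j+1}\subset P_p^-\quad\text{and}\quad
  b_j\in U^+_{\xi_0}a_{j+1}\subset P_p^+.$$
The bijection $b\mapsto g'bg^{-1}$ preserves $P_p^+$ and $P_p^-$, and it takes
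$b_j$ to $a_j$. So $a_j,b_j\in\cG_p$. The claim follows by descending
induction.
\end{proof}

Fix an alcove $\mathfrak a$ whose closure contains $\xi$. An affine root is
\emph{positive} if it is positive on $\mathfrak a$. The length $\ell(x)$ is
the number of positive affine roots which $x$ makes negative. We call $x$
\emph{minimal} if $x^{-1}\alpha$ is positive for all positive $\alpha\in\Phi$.
For connected $L$ this means that $x$ is the shortest element of $Wx$.

\begin{proposition}\label{type}
Suppose $L$ is connected. For each bundle $\cP$ there is a unique minimal $x$,
called the \emph{type} of $\cP$, such that $\cP\cong\cP(g)$ with
$g\in L(x)\dot x$. If $C$ is the centraliser of $g$ in $L(x)$, then
$$\dim\Aut\cP=\ell(x)+\dim C.$$
\end{proposition}

\begin{proof}
The group $L(x)$ is the centraliser of a torus in $L$, so it is connected.
Call a positive system $\Psi\subset\Phi$ \emph{adapted} to $x$ if each
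$\alpha\in\Psi$ satisfies $\alpha(x\xi)>0$ or $x^{-1}\alpha\in\Psi$. By
iteration, this means that $\Psi$ is the union of $\Phi^>(x)$ and an
$x$-stable positive system of $\Phi(x)$. Each positive system of $\Phi(x)$ is
stable under exactly one element of $W(x)x$. Hence the pairs $(y,\Psi)$ with
$y\in W(x)x$ and $\Psi$ adapted to $y$ form one $W(x)$-orbit. Among their
$W$-conjugates there is exactly one pair whose second member is the standard
positive system. An element is minimal exactly when the standard system is
adapted to it. So the first claim follows from proposition \ref{normal}.

By lemma \ref{step}, the difference $\dim\Aut\cP-\dim C$ is the number of
pairs $(\alpha,j)$, with $\alpha$ an affine root and $j\ge0$, such that
$$\alpha(\xi_0)>0=\alpha(\xi_1)=\dots=\alpha(\xi_j)>\alpha(\xi_{j+1}).$$
As $x$ is minimal, it preserves signs on $\Phi(x)$. Any other affine root
$\beta$ has the sign of the first non-zero term of
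$\beta(\xi),\beta(x\xi),\dots$. Therefore $(\alpha,j)\mapsto x^j\alpha$ is a
bijection onto the set of positive affine roots which $x$ makes negative.
\end{proof}

\section{Zips}\label{sec:zips}

Fix a central vector $\nu$ and a point $p\in\St$. Put
$$\Gamma_p=\bigcup_{x\in\tW\sigma,\ xp=p+\nu}\cG_p\dot x
  \quad\text{and}\quad Z(p)=Z\cap(\cG_p\times\cG_p).$$
The set $\Gamma_p$ is either empty or a single coset of the reductive group
$\cG_p$. The group $Z(p)$ consists of the pairs of elements of two opposite
parabolic subgroups of $\cG_p$ which have the same Levi component. Thus its
action on $\Gamma_p$ is that of an algebraic zip datum in the sense of
\cite{PWZ}. We call the points of the stack $[\Gamma_p/Z(p)]$
\emph{$p$-zips}. The rule $g\mapsto\cP(g)$ defines a morphism
$$\mathbb{G}_p:[\Gamma_p/Z(p)]\longrightarrow\Bun.$$
Zips are known to be bundles on a nodal rational curve with a torus action,
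see \cite{Yaylali}. Our use of the groups $\cG_p$ is modelled on the charts
which Li and Nadler \cite{LN} constructed for smooth elliptic curves.

We grade the Lie algebra $\mathfrak h[t^{\pm1}]$ by the values of the weights
at $p$. This grading is preserved by $\Ad(g)$ for $g\in\Gamma_p$. On the Lie
algebra, $\pi_q$ denotes the projection onto the weights which vanish at $q$.
Let $\mathfrak u_p$ be the sum of the root spaces for those $\alpha\in\Phi$
with $\alpha(p)>0$.

\begin{definition}
A $p$-zip $g$ is \emph{nilpotent} if the endomorphism
$\varphi_g=\pi_\xi\circ\Ad(g^{-1})$ of $\mathfrak u_p$ is nilpotent.
\end{definition}

\begin{lemma}\label{nilpotent}
Nilpotency depends only on the isomorphism class of a $p$-zip. Every $p$-zip
is isomorphic to one in $(L(x)\cap\cG_p)\dot x$ for some $x$ with $xp=p+\nu$.
Such a zip is nilpotent if and only if all roots in $\Phi(x)$ vanish at $p$.
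\end{lemma}

\begin{proof}
Since $p\in\St$, a weight of $\mathfrak h[t^{\pm1}]$ which is positive at $p$
is non-negative at $\xi$. Let $(a,b)\in Z(p)$ have Levi component $h$. It
follows that $\Ad(a)=\Ad(h)$ on $\mathfrak u_p$, and that
$\pi_\xi\Ad(b)=\Ad(h)\pi_\xi$ in positive degrees. So $\varphi_{agb^{-1}}$ is
conjugate to $\varphi_g$.

For the second claim, repeat the proofs of lemma \ref{step} and proposition
\ref{normal}(i) with $p$ added to every set $Y$. This is possible because
$\Gamma_p$ normalises $\cG_p$.

If $g\in L(x)\dot x$, then $\pi_{x^j\xi}\Ad(g^{-1})=\Ad(g^{-1})\pi_{x^{j+1}\xi}$.
Hence $\varphi_g^m=\Ad(g^{-m})\pi_{x^m\xi}\cdots\pi_{x\xi}$. For large $m$
this vanishes if and only if no root in $\Phi(x)$ is positive at $p$.
\end{proof}

\begin{theorem}\label{zips}
The morphism $\mathbb{G}_p$ is \'etale at every nilpotent $p$-zip. If $L$ is
connected, it is fully faithful on the groupoid of nilpotent $p$-zips.
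\end{theorem}

\begin{proof}
Let $g$ be nilpotent and in the form given by lemma \ref{nilpotent}. Both
stacks are smooth, so we compare their tangent complexes. The
$\mu_N$-invariant cohomology of $\ad\cP(g)$ is computed by the \v{C}ech
complex
$$\Lie Z\longrightarrow\mathfrak h[t^{\pm1}],\qquad(A,B)\mapsto A-\Ad(g)B.$$
This complex is graded, and its part of degree zero is the tangent complex of
$[\Gamma_p/Z(p)]$. In positive degrees $B$ is arbitrary and $A=\pi_\xi B$.
There the differential is $\Ad(g)(\Ad(g^{-1})\pi_\xi-1)$, which is invertible
because $\varphi_g$ is nilpotent. In negative degrees $A$ is arbitrary,
$B=\pi_\xi A$, and the differential is $1-\Ad(g)\pi_\xi$. As $\Phi(x)$
vanishes at $p$, the computation in lemma \ref{nilpotent} shows that
$\Ad(g)\pi_\xi$ is nilpotent in these degrees. Hence $\mathbb{G}_p$ is \'etale
at $g$.

Now let $L$ be connected. Let $g\in L(x)\dot x$ and $g'\in L(y)\dot y$ be
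nilpotent zips as in lemma \ref{nilpotent}, and assume $\cP(g)\cong\cP(g')$.
The groups $L(x)$ and $L(y)$ are connected, so they lie in $\cG_p$. Choose
$w\in W$ with $wyw^{-1}\in W(x)x$. The points $p$ and $wp$ lie in $\St$. Both
are fixed by $W(x)$, and $x$ translates both by $\nu$. By lemma \ref{star}(i)
they lie in one closed chamber of the reflection group $W$. Hence $wp=p$.

We may therefore replace $g'$ by the isomorphic zip
$\dot wg'\dot w^{-1}\in L(x)\dot x$. By lemma \ref{star}(ii), every
isomorphism $\cP(g)\to\cP(g')$ then belongs to $Z(p)$.
\end{proof}

\section{Semi-stable principal bundles}\label{sec:ss}

For $\chi\in X^*(T)$ let $Q_\chi\subset H$ be the parabolic subgroup
containing $T$ whose roots are the $\alpha$ with
$\langle\chi,\alpha^\vee\rangle\ge0$. It is a product of $n$ parabolic
subgroups of $G$, and $\chi$ extends to a character of it. A \emph{weighted
reduction} $\rho$ of a bundle $\cP$ consists of such a $\chi$ and, for each
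$i$, a $\mu_N$-invariant reduction of $\cP|_{D_i}$ to the $i$-th factor of
$Q_\chi$. The character defines a line bundle on each $D_i$. We let
$\deg\rho$ be the sum of their degrees, divided by $N$.

The fibres of $\rho$ at the points $0$ and at the points $\infty$ give two
parabolic subgroups of $H$, each with a character. Both are fixed points of
$\mu_N$ on a flag variety. On this fixed locus the orbits of $L^\circ$ are
open, as one sees on tangent spaces, and hence closed. So both subgroups meet
$L^\circ$ in parabolic subgroups. After changing the trivialisation at the
nodes by an element of $L^\circ$, both contain $T$. Their characters then give
$\chi^0,\chi^\infty\in X^*(T)$. The difference
$$\delta_\rho=\chi^\infty-\chi^0$$
is well defined up to the linear action of $W$. It vanishes if the weighted
reductions match at the nodes.

\begin{definition}\label{defss}
A \emph{polarisation} is a non-empty $W$-invariant closed convex rational
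polyhedron $\Pi\subset\St$. The \emph{canonical polarisation} is $\Pi=\St$.
Let $\nu\in V$ be central. A bundle is \emph{$\Pi$-semi-stable of slope $\nu$}
if each weighted reduction satisfies
\begin{equation}\label{ineq}
\deg\rho-\chi(\nu)\le\sup_{p\in\Pi}\delta_\rho(p-\xi).
\end{equation}
\end{definition}

For $\Pi=\{\xi\}$ this is Ramanathan's condition on the normalisation. If
$n=1$, the characters of $G$ show that $\nu$ is determined by the degree of
the bundle. Lemma \ref{usual}, remark \ref{rep} and theorem \ref{theta} relate
the definition to other notions. We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group, $\Pi$ a polarisation and $\nu$ a
central vector. Let $\cP$ be a bundle on $\E_n$, written as $\cP(g)$ with
$g\in L(x)\dot x$. The following are equivalent:
\begin{itemize}
\item[(a)] $\cP$ is $\Pi$-semi-stable of slope $\nu$;
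\item[(b)] $xp=p+\nu$ for some $p\in\Pi$;
\item[(c)] $\cP$ is the image of a nilpotent $p$-zip for some $p\in\Pi$;
\item[(d)] $\cP$ is the image of a $p$-zip for some $p\in\Pi$.
\end{itemize}
These bundles form an open substack of $\Bun$.
\end{theorem}

Proposition \ref{normal} decides which of these bundles are isomorphic, so the
theorem gives a complete classification.

\begin{proof}
We begin with a formula for $\deg\rho$. Let $M$ be the irreducible
representation of $H$ which has a $Q_\chi$-stable line of weight $\chi$. It is
a tensor product of $n$ representations of $G$. Let $M^\sigma$ be its
pull-back under $\sigma$, so that $\Gamma$ maps $M^\sigma[t^{\pm1}]$ to
$M[t^{\pm1}]$. For a non-zero vector $v$, let $\lo_q(v)$ and $\hi_q(v)$ be the
least and the greatest value at $q$ of the weights which occur in $v$.

Let $g\in\Gamma$ be arbitrary. The line bundles of a weighted reduction $\rho$
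of $\cP(g)$ are subbundles of associated vector bundles. Choose invariant
generators for them over the $D_i\setminus\{0,\infty\}$ and take their tensor
product. It has the form $z^{N\xi}v(z^N)$ in the charts at $0$, with
$v\in M^\sigma[t^{\pm1}]$. By (\ref{transition}) it is $z^{N\xi}(gv)(z^N)$ in
the charts at $\infty$. Counting zeros and poles gives
\begin{equation}\label{degree}
\deg\rho=\lo_\xi(v)-\hi_\xi(gv).
\end{equation}
Let $v^0$ and $v^\infty$ be the parts of $v$ and $gv$ in which these two
extreme values are attained, evaluated at $t=1$. They span the fibres at $0$
and at $\infty$.

Averaging over the finite group $W(x)$ defines an affine projection $\av$ of
$V$ onto the fixed locus of $W(x)$. It preserves $\Pi$, and it commutes with
$x$ and with translation by $\nu$.

\smallskip\noindent
\underline{\textsl{(a) implies (b).}}
Suppose (b) fails. Then the polyhedron
$$\{x\av(p)-\av(p)-\nu\mid p\in\Pi\}$$
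does not contain $0$, so some rational linear form is at least $1$ on it.
Compose this form with the linear part of $\av$ and clear denominators. We
obtain a $W(x)$-invariant character $\chi$ such that
\begin{equation}\label{separate}
\chi(xp-p-\nu)\ge1\quad\text{for all }p\in\Pi.
\end{equation}
Put $\chi^\infty=\chi$, and let $\chi^0$ be the composition of $\chi$ with the
linear part of $x$. Then $\dot x$ conjugates $Q_{\chi^0}$ to $Q_\chi$. Since
$\chi$ is $W(x)$-invariant, $L(x)$ lies in $Q_\chi(\kk[t^{\pm1}])$. Hence the
constant reductions to $Q_{\chi^0}$ and $Q_{\chi^\infty}$ on the two charts
glue to a weighted reduction $\rho$ of $\cP(g)$.

For $v$ we may take a constant vector of weight $\chi^0$. Formula
(\ref{degree}) gives $\deg\rho=\chi^0(\xi-x^{-1}\xi)=\chi(x\xi-\xi)$.
Therefore
$$\deg\rho-\chi(\nu)-\delta_\rho(p-\xi)=\chi(xp-p-\nu).$$
By (\ref{separate}), this reduction violates (\ref{ineq}).

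\smallskip\noindent
\underline{\textsl{(b) implies (c).}}
Replace $p$ by $\av(p)$. Then $\Phi(x)$ vanishes at $p$ and
$L(x)\subset\cG_p$. So $g\in\Gamma_p$, and $g$ is nilpotent by lemma
\ref{nilpotent}. It is clear that (c) implies (d).

\smallskip\noindent
\underline{\textsl{(d) implies (a).}}
Now let $g\in\Gamma_p$ with $p\in\Pi$, and let $\rho$ be any weighted
reduction of $\cP(g)$. For a non-zero vector $u$ in $M$ or $M^\sigma$, let
$m(u)$ be the maximum of $\psi(p-\xi)$ over the $T$-weights $\psi$ which occur
in $u$. We claim that
\begin{align}
\hi_p(gv)&=\hi_p(v)-\chi(\nu),\label{e1}\\
\hi_p(v)&\ge\lo_\xi(v)+m(v^0),\label{e2}\\
\hi_p(gv)&\le\hi_\xi(gv)+m(v^\infty).\label{e3}
\end{align}
Equation (\ref{e1}) holds because $g\in\Gamma_p$ and all $T$-weights of $M$
agree on $\nu$. Inequality (\ref{e2}) follows by looking at the terms of $v$
which make up $v^0$.

For (\ref{e3}) we use that $p\in\St$. Choose an alcove whose closure contains
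$p$ and $\xi$. Let $I\subset H(\kk((t^{-1})))$ be the Iwahori subgroup whose
affine roots are negative on this alcove. By the Iwasawa decomposition
\cite{Tits}, we can write $gv=c\,i\,e$, where $c\in\kk((t^{-1}))$, $i\in I$
and $e\in M$ is a weight vector. Thus $gv$ has a weight $f$ such that all its
weights are at most $f$ on the closed alcove. Consequently $\hi_p(gv)=f(p)$
and $\hi_\xi(gv)=f(\xi)$, and the linear part of $f$ occurs in $v^\infty$.
This proves (\ref{e3}).

Combining (\ref{degree}) with (\ref{e1})--(\ref{e3}), we find
$$\deg\rho-\chi(\nu)\le m(v^\infty)-m(v^0).$$
Write $v^0=le^0$ and $v^\infty=le^\infty$, where $l\in L^\circ$ and
$e^0,e^\infty$ have weights $\chi^0,\chi^\infty$. Choose Borel subgroups
$B,B'$ of $L^\circ$ containing $T$, such that the roots of $B$ are
non-positive at $p$ and $B'\subset Q_{\chi^\infty}$. The function $m$ is
invariant under $B$. Write $l=b\dot wu$ with $b\in B$, $w\in W$ and $u\in B'$
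unipotent. Then $ue^\infty=e^\infty$, and the weight $\chi^0$ occurs in
$ue^0$. Hence
$$m(v^\infty)=\chi^\infty(w^{-1}p-\xi)\quad\text{and}\quad
  m(v^0)\ge\chi^0(w^{-1}p-\xi).$$
So $\deg\rho-\chi(\nu)\le\delta_\rho(w^{-1}p-\xi)$. As $w^{-1}p\in\Pi$, this
proves (a).

\smallskip
Finally, by theorem \ref{zips}, the semi-stable locus is the union over
$p\in\Pi$ of the images of the \'etale loci of the $\mathbb{G}_p$. It is
therefore open.
\end{proof}

For the canonical polarisation, condition (b) can be tested on a single
alcove. Conditions of this kind also occur in the work of He and Nie
\cite{HN} on conjugacy classes in affine Weyl groups.

\begin{corollary}\label{support}
Let $\Pi=\St$ and suppose $L$ is connected. A bundle of type $x$ is
semi-stable of slope $\nu$ if and only if $xp=p+\nu$ for some
$p\in\overline{\mathfrak a}$.

In particular, let $G$ be simple and simply connected. The isomorphism classes
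of semi-stable $G$-bundles on $\E$ correspond bijectively to the pairs
$(x,C)$, where $x$ is a minimal element of the affine Weyl group whose reduced
words omit some simple reflection, and $C$ is an $L(x)$-conjugacy class in
$L(x)\dot x$.
\end{corollary}

\begin{proof}
If $p\in\St$ satisfies (b), so does $\av(p)$. By lemma \ref{star}(i), all
positive roots in $\Phi$ are non-negative at $\av(p)$. Hence
$\av(p)\in\overline{\mathfrak a}$. In the simple and simply connected case,
the stabilisers of the points of $\overline{\mathfrak a}$ are the subgroups
generated by proper subsets of the simple reflections. Now apply propositions
\ref{normal} and \ref{type}.
\end{proof}

\begin{example}
Let $J$ be a proper set of simple reflections which contains the affine one,
$r_0$. The group $\langle J\rangle$ has
$|\langle J\rangle|/|\langle J\setminus\{r_0\}\rangle|$ minimal elements.
Inclusion and exclusion gives the number of semi-stable types on $\E$ for each
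simply connected simple group:
$$\begin{array}{c|c|c|c|c|c|c|c|c}
A_r&B_r&C_r&D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
2^r&2^{r-1}+r&2^r&3\cdot2^{r-2}+r-1&3&8&44&57&17
\end{array}$$
The bundles with trivial pull-back to $\mathbb{P}^1$ make up the single type
$x=1$.
\end{example}

\section{Torsion free sheaves and their Fourier-Mukai images}\label{sec:fm}

In this section $G=\GL_r$, $n=1$ and $N=2$. We identify $\E$ with the quotient
by $\mu_2$, which has coordinate $t$. Choose $B\subset\{1,\dots,r\}$. Let
$\xi$ have the coordinate $\frac12$ at the indices in $B$ and $0$ elsewhere.
We write $\nu$ for a rational number and also for the vector
$(\nu,\dots,\nu)$. The polarisation is
$$\Pi=\{p\mid p_i=\tfrac12\text{ for }i\in B,\
  |p_i|\le\tfrac12\text{ for }i\notin B\}.$$
Let $F(g)$ be the sheaf on $\E$ of invariant sections of the vector bundle
$\cP(g)$. Its sections near the node are the pairs $v^+$, $v^-=gv^+$ which are
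regular at $0$ and at $\infty$, respectively, and satisfy
\begin{equation}\label{glue}
v_i^-(\infty)=v_i^+(0)\ \text{ for }i\notin B,\qquad
v_i^-(\infty)=0\ \text{ for }i\in B.
\end{equation}
The degree of a sheaf on $\E$ is its Euler characteristic.

\begin{lemma}\label{usual}
Every torsion free sheaf of rank $r$ on $\E$ has the form $F(g)$ for some $B$
and $g$. It is semi-stable of slope $\nu$ if and only if $\cP(g)$ is
$\Pi$-semi-stable of slope $\nu$.
\end{lemma}

\begin{proof}
At the node, a torsion free sheaf is a sum of copies of $\cO$ and of its
normalisation. So it consists of the sections of a vector bundle on
$\mathbb{P}^1$ which agree in a common quotient of the fibres at $0$ and
$\infty$. Choose frames in which both quotient maps forget the coordinates in
$B$. Multiplying the rows in $B$ of the transition matrix by $t^{-1}$ gives
$g$.

Saturated subsheaves $F'\subset F(g)$ of rank $j$ correspond to weighted
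reductions $\rho$ in which $\chi$ has $j$ entries $1$ and all other entries
$0$. Then $\chi^0$ and $\chi^\infty$ are the indicator functions of two sets
$J^0$ and $J^\infty$. The invariant sections of the subbundle on the
normalisation form a vector bundle of degree
$\deg\rho-\frac12|J^0\cap B|-\frac12|J^\infty\cap B|$. Gluing imposes
$|(J^0\cup J^\infty)\setminus B|$ conditions. Hence
$$\deg F'=\deg\rho-\frac12\sum_{i\notin B}|\delta_{\rho,i}|
  =\deg\rho-\sup_{p\in\Pi}\delta_\rho(p-\xi).$$
So (\ref{ineq}) says $\deg F'\le j\nu$. For $\chi=\det^{\pm1}$ it says
$\deg F(g)=r\nu$. An arbitrary weighted reduction is a flag with
multiplicities, together with a power of the determinant. The sets $J^0$ of
its steps are nested, and so are the sets $J^\infty$. Hence no cancellation
occurs in any coordinate of $\delta_\rho$, and both sides of (\ref{ineq}) are
additive over the steps.
\end{proof}

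\begin{remark}\label{rep}
Let $G$ be semi-simple, consider ordinary bundles on $\E$, and fix a faithful
representation with weights $\psi_1,\dots,\psi_d$. Identify $V$ with its dual
by the form $\sum\psi_i^2$. As in \cite{Schmitt}, one can test a reduction by
the degrees of the saturated subsheaves which it defines in the associated
vector bundle. By the computation above, this is definition \ref{defss} for
$\Pi=\sum[-\frac12,\frac12]\psi_i$. This polytope lies in $\St$, because on it
a root $\alpha$ is at most
$\sum|\psi_i(\alpha^\vee)|/\sum\psi_i(\alpha^\vee)^2\le1$. So theorem
\ref{main} covers these notions as well.
\end{remark}

Now let $\nu=0$. Split the complement of $B$ into two sets $A$ and $C$. Let
$p_i=-\frac12$ on $A$ and $p_i=\frac12$ on $B\cup C$. The $p$-zips are the
matrices $g=t^{-p}ct^p$ with $c\in\GL_r(\kk)$. On $M=\kk^r$ we define
$$X=\pr_C\circ c^{-1}\quad\text{and}\quad Y=c\circ\pr_A,$$
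where $\pr$ denotes a coordinate projection. Then $XY=YX=0$. The zip is
nilpotent exactly when $X$ or $Y$ is nilpotent.

Let $\mathbb{F}$ be the Fourier-Mukai transform of \cite{BK}. Their
coordinates $(\mathsf x:\mathsf y)$ are related to ours by
$t=-\mathsf y/\mathsf x$. Their base point $p_0$ is $t=1$, and the completed
local ring at the node is
$R=\kk[[\mathsf x,\mathsf y]]/(\mathsf x\mathsf y)$.

\begin{proposition}\label{fm}
Assume that $\kk$ has characteristic zero, as in \cite{BK}. If $X$ and $Y$ are
nilpotent, then $\mathbb{F}(F(g))$ is the $R$-module $M$ on which $\mathsf x$
and $\mathsf y$ act as $-X$ and $-Y$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the torsion sheaf at the node with stalk $M$, on which the
local coordinates $t$ and $t^{-1}$ of the two branches act as $X$ and $Y$. Let
$K$ be the kernel of the evaluation map $M\otimes\cO\to\mathcal T$. By
\cite{BK}, section 2, one has $\mathbb{F}(\mathcal T)\cong K(p_0)[1]$ and
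$\mathbb{F}^2\cong i^*[1]$, where $i(t)=t^{-1}$. So it suffices to prove that
$K(p_0)\cong F(g)$.

We write the expansions of a rational section $f$ as $\sum f_jt^j$ at $0$ and
as $\sum f'_jt^{-j}$ at $\infty$. The matrix $u=1-Xt^{-1}-Yt$ is invertible
away from the node, with inverse $1+\sum_{j\ge1}(X^jt^{-j}+Y^jt^j)$. Let $f$
be a local section of $M\otimes\cO$ and put $h=u^{-1}f$. Then
$$h_0=\sum_{j\ge0}X^jf_j,\quad h'_0=\sum_{j\ge0}Y^jf'_j,\quad
  h_{-j}=X^jh_0,\quad h'_{-j}=Y^jh'_0\quad(j\ge1).$$
The evaluation map sends $f$ to $h_0+h'_0-f_0$. If this vanishes, then
$h_0\in YM$ and $h'_0\in XM$, so $h$ is regular at $0$ and at $\infty$. In
that case $f_0=h_0-Xh_1$ and $f'_0=h'_0-Yh'_1$. The conditions
$f_0=f'_0=h_0+h'_0$ become
$$h'_0=-Xh_1,\qquad h_0=-Yh'_1.$$
Conversely, if a regular $h$ satisfies these equations, then $uh$ is regular
and is a section of $K$.

Put $v=(1-t)h$. We see that $K(p_0)$ is the sheaf of those $v$ which have at
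most a simple pole at $\infty$, are regular elsewhere, and satisfy
$$v'_{-1}=Xv_1,\qquad v_0=Yv'_0.$$
Let $D$ be the diagonal matrix with entries $1$ on $A$ and $t$ on $B\cup C$.
Substitute $v=Dv^-=cDv^+$. The conditions on $v$ then say exactly that $v^+$
and $v^-$ are regular and satisfy (\ref{glue}).
\end{proof}

\begin{example}
Let $\dd=(d_1,\dots,d_k)$. The bundle $\mathcal B(\dd,m,\lambda)$ of
\cite{BK} is $F(g)$, where $B=\emptyset$ and $g$ is a cyclic block matrix. It
takes the block $e_{j-1}$ to the block $e_j$, for $j\in\mathbb{Z}/k$, by
$t^{-d_j}$ times a constant matrix of size $m$. The sheaf $\mathcal S(\dd)$ is
obtained with $m=1$ and $B=\{k\}$, after replacing $d_k$ by $d_k+1$. These
matrices are normal.

Put $\eta_j=d_1+\dots+d_j-j\nu$, where $\nu$ is the slope of the sheaf. The
equation $xp=p+\nu$ reads $p_j=p_k+\eta_j$ for $0<j<k$. So theorem \ref{main}
gives
\begin{align*}
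\mathcal B(\dd,m,\lambda)\text{ is semi-stable}&\iff
 |\eta_i-\eta_j|\le1\text{ for all }i,j,\\
\mathcal S(\dd)\text{ is semi-stable}&\iff
 -1\le\eta_j\le0\text{ for }0<j<k.
\end{align*}
These are the inequalities of \cite{Moz}. For $\nu=0$ they single out the
alternating sequences of \cite{BK}, Thm.~5.1.

For such a sequence $\dd\ne0$, all $p_j$ equal $\pm\frac12$ and proposition
\ref{fm} applies. The operator $Y$ takes $e_j$ to $e_{j+1}$ for $j\in A$, and
$X$ takes $e_{j+1}$ to $e_j$ for $j\in C$. These are the band and string
diagrams of \cite{BK}. For a band, their gluing convention makes $c^{-k}$ a
Jordan block with eigenvalue $\lambda$ on each $e_j$. Suppose $\dd$ has $l$
entries $-1$. The $k$ arrows of the diagram each contribute a sign, by
proposition \ref{fm}. So do the $l$ defining relations, which are written as
sums in \cite{BK}. The band parameter is therefore $(-1)^{k+l}\lambda$, as
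stated there.
\end{example}

\section{Theta functions and the parabolic construction}\label{sec:theta}

In this section $\kk=\mathbb{C}$, and $G$ is simple and simply connected of
rank $r$. We consider ordinary $G$-bundles on $\E$, with the canonical
polarisation and $\nu=0$.

We recall some facts from \cite{LS}. The Picard group of the stack of
$G$-bundles on $\mathbb{P}^1$ is infinite cyclic. Let $\Theta$ be the
pull-back to $\Bun$ of its positive generator. This generator corresponds to
the basic central extension $\widehat G$ of $G(\kk((t)))$, which splits
canonically over $G(\kk[[t]])$ and over $G(\kk[t^{-1}])$. By uniformisation, a
section of $\Theta^m$ is a regular function $f$ on $\widehat G$ which has
weight $m$ for the centre and satisfies
\begin{equation}\label{section}
f(agb^{-1})=f(g)\quad\text{for }a\in G(\kk[t^{-1}]),\ b\in G(\kk[[t]]),\
a(\infty)=b(0).
\end{equation}
For $m>0$ we call these sections \emph{theta functions} of level $m$.

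Identify $V$ with its dual by the invariant form in which long roots have
square length $2$. To a weight $(\lambda,m)$ of $\widehat G$ with $m>0$ we
attach the point $\lambda/m\in V$. This is compatible with the action of
$\tW$. The pairing of $(\lambda,m)$ with the coroot of an affine root $\alpha$
is a positive multiple of $\alpha(\lambda/m)$. So the weight is dominant
exactly when $\lambda/m\in\overline{\mathfrak a}$. Let
$m_0=1,m_1,\dots,m_r$ be the levels of the fundamental weights.

\begin{theorem}\label{theta}
A $G$-bundle on $\E$ is semi-stable if and only if some theta function does
not vanish on it. The ring $\mathcal R=\bigoplus_{m\ge0}H^0(\Bun,\Theta^m)$ is
a polynomial ring on generators of degrees $m_0,\dots,m_r$.
\end{theorem}

The second statement is the nodal analogue of Looijenga's theorem
\cite{Looijenga}.

\begin{proof}
For a dominant weight $(\lambda,m)$, consider the integrable
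$\widehat G$-module with this highest weight. Its top graded piece $M_\lambda$
is the irreducible $G$-module with highest weight $\lambda$. For
$g\in\widehat G$ let $A(g)$ be the endomorphism of $M_\lambda$ obtained by
applying $g$ and projecting back. For $a,b$ as in (\ref{section}) one has
$A(agb^{-1})=b(0)A(g)b(0)^{-1}$. Hence $\tr(A(g)^j)$ is a theta function of
level $jm$.

Let $\cP$ be semi-stable. By the proof of corollary \ref{support},
$\cP\cong\cP(g)$ with $g\in\cG_p$ and $p=\lambda/m\in\overline{\mathfrak a}$.
The connected group $\cG_p$ is generated by $T$ and the root groups with
$\alpha(p)=0$. These root groups fix the highest weight vector. So $A$ has a
non-zero eigenvalue at any lift of $g$, and some $\tr(A^j)$ does not vanish
there.

Conversely, let $f$ be a theta function of level $m$. Decompose it as
$\sum f_\lambda$ under right translation by $T$. Each $f_\lambda$ is invariant
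under conjugation by $T$. It is also invariant under right translation by the
root group of any affine root $\alpha$ with $\alpha(0)>0$. A non-zero regular
function on $\SL_2$ which is right invariant under the upper unitriangular
group can only have non-negative weights. We apply this to the $\SL_2$
belonging to $\alpha$ and obtain
\begin{equation}\label{weights}
f_\lambda\ne0\quad\Longrightarrow\quad\lambda/m\in\St.
\end{equation}
Suppose $f$ does not vanish at a lift of $g\in L(x)\dot x$. Then some
$f_\lambda$ does not vanish there; put $p=\lambda/m$. For $\tau$ in the
connected centre of $L(x)$ we have
$\tau g\tau^{-1}=g\cdot(\dot x^{-1}\tau\dot x)\tau^{-1}$ in $\widehat G$.
Hence the weights $(\lambda,m)$ and $x(\lambda,m)$ agree on this centre. This
means that $\av(xp)=\av(p)$. So $x$ fixes the point $\av(p)\in\St$, and
$\cP(g)$ is semi-stable by theorem \ref{main}.

The stack $\Bun$ is smooth and connected. The bundles with trivial pull-back
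to $\mathbb{P}^1$ form the open substack $[G/G]$. By (\ref{weights}),
restriction embeds $H^0(\Theta^m)$ in the space of $W$-invariant functions on
$T$ whose weights lie in $m\St$. The dimension of this space is the number of
solutions of $\sum n_im_i=m$ in non-negative integers. The functions $\tr A$
for the fundamental weights restrict to $1$ and to the fundamental characters
of $G$. So their monomials of level $m$ are linearly independent, and
therefore form a basis.
\end{proof}

We obtain a morphism $\theta$ from the stack of semi-stable bundles to the
weighted projective space $\Proj\mathcal R$. We call two semi-stable bundles
\emph{S-equivalent} if they have the same image under $\theta$. On a smooth
curve, the same rule gives the usual S-equivalence.

\begin{lemma}\label{aut}
A $G$-bundle $\cP$ on $\E$ with $\dim\Aut\cP\le r+1$ is semi-stable.
\end{lemma}

\begin{proof}
Let $\cP=\cP(g)$ be unstable of type $x$, with $g\in L(x)\dot x$. By corollary
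\ref{support}, all $r+1$ simple reflections occur in $x$. If $\ell(x)\ge r+2$,
proposition \ref{type} gives $\dim\Aut\cP\ge r+2$. Otherwise $x$ is a Coxeter
element of the affine Weyl group. It has infinite order, so it has no fixed
point. Its linear part on the fixed space of $W(x)$ must then have the
eigenvalue $1$. This gives a one-dimensional torus in $L(x)$ which centralises
$g$, and again $\dim\Aut\cP\ge r+2$.
\end{proof}

We now recall the parabolic construction from \cite{FM}; see the introduction
and section 4 there. One starts with a particular maximal parabolic subgroup
$Q\subset G$, with unipotent radical $U$, and a particular $Q/U$-bundle
$\eta_0$ on $\E$. For the nodal cubic the following statements hold for every
$G$.
\begin{itemize}
\item[(1)] One has $h^0(\mathfrak u(\eta_0))=0$ and
$h^1(\mathfrak u(\eta_0))=r+1$.
\item[(2)] The lifts of $\eta_0$ to $Q$ are parametrised by an affine space
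$H^1(\E,U(\eta_0))$. The group $\Aut(\eta_0)^\circ\cong\mathbb{C}^\times$ acts
on it with positive weights. Let $\mathbb{W}$ be the weighted projective space
of non-zero classes.
\item[(3)] Taking the conjugacy class of the gluing identifies the open subset
of $\mathbb{W}$ where the $G$-bundle has trivial pull-back to $\mathbb{P}^1$
with the adjoint quotient of $G$.
\end{itemize}

\begin{theorem}\label{FMproblem}
All $G$-bundles parametrised by $\mathbb{W}$ are semi-stable, and $\theta$
induces an isomorphism $\mathbb{W}\cong\Proj\mathcal R$. Thus every
S-equivalence class of semi-stable $G$-bundles on $\E$ occurs exactly once in
the parabolic construction.
\end{theorem}

\begin{proof}
Let $\zeta$ be a lift of $\eta_0$ whose class is not zero. By (1), the
homomorphism $\Aut(\zeta)\to\Aut(\eta_0)$ has finite kernel. Its image fixes
the class of $\zeta$, so it is finite by (2). Hence
$h^0(\mathfrak q(\zeta))=0$. The bundle $(\mathfrak g/\mathfrak q)(\zeta)$ has
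a filtration with graded bundle $\mathfrak u(\eta_0)^\vee$. Serre duality and
(1) give
$$h^0(\mathfrak g(\zeta))\le h^0(\mathfrak u(\eta_0)^\vee)=r+1.$$
So the associated $G$-bundle is semi-stable by lemma \ref{aut}.

Consequently $\theta$ induces a morphism $\mathbb{W}\to\Proj\mathcal R$. On
$[G/G]$ the map $\theta$ is given by the fundamental characters, so this
morphism is birational by (3). It is finite, because it is not constant and
$\mathbb{W}$ has Picard number one. As $\Proj\mathcal R$ is normal, it is an
isomorphism.
\end{proof}

\end{document}
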